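\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\socdeg}{socdeg}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\ua}{\underline a}
\newcommand{\uz}{\underline z}

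\title[Inverse Systems of Level $K$-Algebras: a Short Proof]
{A Short Proof of the Structure Theorem for Inverse Systems of Level $K$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Macaulay's inverse system, level algebras, generic reductions, derivations}
\subjclass[2020]{Primary: 13H10; Secondary: 13A02, 13J05, 13N15}

\begin{document}

\begin{abstract}
Masuti and Tozzo proved that Macaulay's inverse system matches the level $K$-algebras of dimension $d>0$ and type $\tau$ with the $L_d^\tau$-admissible submodules of the divided power ring. In the local case their proof rests on the Huneke--Trung formula for the core of an ideal. We give a short proof in which one differentiation takes the place of that formula. We also show by an example that the local theorem fails in every positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Level algebras, introduced by Stanley \cite{Sta77}, are the Cohen--Macaulay algebras whose general Artinian reduction has all of its socle in the top degree. In dimension zero they are described by Macaulay's inverse system: they correspond to modules generated by finitely many polynomials of one degree with independent leading forms \cite{Ems78}, \cite{Iar94}. In positive dimension the inverse system is no longer finitely generated. Elias and Rossi \cite{ER17} determined its structure for Gorenstein algebras. Masuti and Tozzo \cite{MT18} did so for graded level algebras over an infinite field and for local level algebras in characteristic zero. The purpose of this paper is to give a short proof of their theorem (Theorem \ref{thm:main}), using only Matlis duality and textbook commutative algebra.

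\vskip 2mm
The difficult point is a degree bound. Let $(A,\m)$ be a local level algebra, let $z_1,\dots,z_d$ generate a general minimal reduction of $\m$, and let $s$ be the socle degree of $A/(z_1,\dots,z_d)$. One has to know that
\begin{equation}\label{eq:intro}
\m^{\,s+n_1+\cdots+n_d-d+1}\subseteq (z_1^{n_1},\dots,z_d^{n_d})\qquad\text{for all } n_1,\dots,n_d\ge1 .
\end{equation}
In \cite{MT18}, following an argument of De Stefani for $d=1$, this is deduced from the formula for the core of Huneke and Trung \cite{HT05} (see also \cite{PU05}). Schulze and Tozzo \cite{ST19} later recast the correspondence in terms of inverse limits, for Cohen--Macaulay algebras, by means of a strictness theorem for filtrations. Their work does not provide another proof of \eqref{eq:intro}. In its arXiv version the degrees of the generators are read off from the contraction rule, for an arbitrary regular sequence of variables. For power series that rule gives only a lower bound, and the upper bound can fail (Example \ref{ex:special}).

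\vskip 2mm
In Section \ref{sec:level} we prove \eqref{eq:intro} directly (Proposition \ref{prop:bound}). We take the coefficients of the $z_i$ to be indeterminates, as in the generic reductions of Rees and Sally \cite{RS88}, and differentiate with respect to them. Each differentiation raises one exponent $n_i$ by one. This is the new step of the proof.

\vskip 2mm
Section \ref{sec:divided} collects the classical facts on inverse systems that we use, and Section \ref{sec:main} contains the proof of the theorem. The generators of the inverse system are lifted along the diagonal of $\N^d$ only, which is an elementary form of the inverse limit in \cite{ST19}. This needs neither the Koszul-type sequences and double induction of \cite{ER17}, \cite{MT18} nor the strictness theorem of \cite{ST19}. For the converse, all three papers rely on a successive approximation in the power series ring. We replace it by the choice of a minimal multi-index.

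\vskip 2mm
In Section \ref{sec:examples} we test the hypotheses. Masuti and Tozzo left open whether characteristic zero is necessary in the local case. Example \ref{ex:charp} shows that it is.

\section{Level $K$-algebras and General Reductions}\label{sec:level}

Let $K$ be an infinite field. The ring $R$ is either $K[\![x_1,\dots,x_m]\!]$ (the \emph{local case}) or the standard graded ring $K[x_1,\dots,x_m]$ (the \emph{graded case}), and $\M=(x_1,\dots,x_m)$. In the graded case all ideals, submodules and chosen elements are homogeneous. For a proper ideal $I$ we put $A=R/I$ and $\m=\M/I$, and we use the same letter for an element of $R$ and its image in $A$.

Fix $0<d\le m$. Let $\ee_1,\dots,\ee_d$ be the unit vectors of $\N^d$ and $\one$ their sum. For a sequence $\uz=z_1,\dots,z_d$ and $\nn\in\N^d$ we write
\[
|\nn|=n_1+\cdots+n_d,\qquad \uz^\nn=z_1^{n_1},\dots,z_d^{n_d},\qquad z^\nn=z_1^{n_1}\cdots z_d^{n_d}.
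\]
Suppose that $A$ is Cohen--Macaulay with system of parameters $\uz$, and let $\nn\in\N^d_+$. Then $\uz^\nn$ is a regular sequence in any order, and the dimension of the socle of $A/(\uz^\nn)$ is the type of $A$ \cite[Theorem 2.1.2, Lemma 1.2.19]{BH98}. As $z_i$ is a non-zero-divisor modulo $(z_l^{n_l}:l\ne i)$, we have
\begin{equation}\label{eq:colon}
(\uz^{\nn+\ee_i}):_A z_i=(\uz^\nn).
\end{equation}

If $A$ is Artinian, its \emph{socle degree} $\socdeg A$ is the largest $s$ with $\m^s\neq0$, and $A$ is \emph{level} when $\m^s$ is the whole socle. Equivalently, the last non-zero value of the Hilbert function equals the type.

The definition in positive dimension involves general sequences. In the local case let $T=(T_{ik})$ be a $d\times m$ matrix of indeterminates, and put
\[
a_i=\sum_{k=1}^m T_{ik}x_k\in A[T]\qquad(i=1,\dots,d).
\]
Every sequence $\uz$ in $\M$ has the form $z_i=\sum_k c_{ik}x_k$ for a matrix $c$ over $R$. A bar will denote reduction modulo the maximal ideal, so that $\bar c\in K^{d\times m}$ is the matrix of the linear parts of $\uz$. The next lemma is known: it is essentially a case of the Specialization Lemma of Mantero and Xie \cite{MX16}, and it is what makes the notion of a local level algebra well defined. We include a proof for completeness.

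\begin{lemma}\label{lem:generic}
In the local case, let $\dim A=d$. There are $s\ge0$ and $g\in A[T]$ with $\bar g\ne0$ such that:
\begin{enumerate}[\rm(a)]
\item $\m^{s+1}S\subseteq(\ua)S$, where $S=A[T][1/g]$;
\item if $\bar g(\bar c)\neq0$, then $\uz$ is part of a minimal generating set of $\M$ and generates a reduction of $\m$, and $A/(\uz)$ has socle degree $s$ and a Hilbert function independent of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $\operatorname{gr}_\m(A)$ has a linear system of parameters. So for some $r$ the map $(\m^r/\m^{r+1})^d\to\m^{r+1}/\m^{r+2}$ given by $\ua$ is onto for one value of $T$ in $K^{d\times m}$, hence onto over $K(T)$. Apply Nakayama's lemma in $A[T]_{\m A[T]}$ and clear denominators. This gives $g$ with $\bar g\ne0$ and $\m^{r+1}S=(\ua)\m^rS$. Thus $\m$ is nilpotent on $B=S/(\ua)S$. The modules $L_k=\m^kB/\m^{k+1}B$ are finite over the domain $K[T][1/\bar g]$, and almost all are zero. Replacing $g$ by a multiple, we may assume that each $L_k$ is free, of rank $h_k$, and that a maximal minor of $T$ divides $g$. Then (a) holds for the largest $s$ with $h_s\ne0$.

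If $\bar g(\bar c)\neq0$, then $\bar c$ has rank $d$ and $g(c)$ is a unit. Hence $T\mapsto c$ defines an $A$-algebra map $S\to A$, which gives $\m^{r+1}=(\uz)\m^r$ and $B/(T-c)B=A/(\uz)$. The entries of $T-c$ act on the free modules $L_k$ as those of $T-\bar c$, so their higher Koszul homology on $L_k$ vanishes. Therefore lengths modulo $T-c$ add along the $\m$-adic filtration of $B$, that is, $\dim_KA/((\uz)+\m^{k+1})=h_0+\cdots+h_k$ for all $k$.
\end{proof}

\begin{definition}[see \cite{MT18}]\label{def:level}
Let $A$ be Cohen--Macaulay of dimension $d$. In the local case $\uz$ is \emph{general for $A$} if $\bar c$ lies in the open set $\bar g\ne0$ of Lemma \ref{lem:generic}. In the graded case we use the same words for any $A$-regular sequence of $d$ linear forms. The algebra $A$ is \emph{level} if $A/(\uz)$ is level for a general $\uz$.
\end{definition}

All general $\uz$ give the same answer, since they give the same Hilbert function and type. Any smaller non-empty open set may be used in the local case, with no change in what follows. In the graded case $\omega_A/(\uz)\omega_A$ is a shift of the graded $K$-dual of $A/(\uz)$ \cite[Corollary 3.6.14]{BH98}. So the definition agrees with the usual one, that $\omega_A$ be generated in a single degree.

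We can now prove the degree bound.

\begin{proposition}\label{prop:bound}
Let $A$ be Cohen--Macaulay of dimension $d$, let $\uz$ be general for $A$, and let $s=\socdeg A/(\uz)$. In the local case assume $\operatorname{char}K=0$. Then
\[
\m^{\,s+|\nn|-d+1}\subseteq(\uz^\nn)\qquad\text{for all }\nn\in\N^d_+ .
\]
\end{proposition}

\begin{proof}
In the graded case $\m^{s+1}=(\uz)\m^s$, and so $\m^{s+|\nn|-d+1}\subseteq(\uz)^{|\nn|-d+1}\subseteq(\uz^\nn)$.

In the local case we work in the ring $S$ of Lemma \ref{lem:generic}. We claim that for $f\in A$ and every $i$,
\begin{equation}\label{eq:step}
f\in(\ua^\nn)S\quad\Longrightarrow\quad \m f\subseteq(\ua^{\nn+\ee_i})S .
\end{equation}
Write $f=\sum_l b_la_l^{n_l}$ with $b_l\in S$. The derivation $\partial=\partial/\partial T_{ik}$ of $S$ sends $a_i$ to $x_k$, and kills $f$ and the other $a_l$. Hence
\[
0=n_i\,x_kb_ia_i^{n_i-1}+\sum_l(\partial b_l)\,a_l^{n_l}.
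\]
Multiplying by $a_i/n_i$ shows that $x_kb_ia_i^{n_i}\in(\ua^{\nn+\ee_i})S$. The other terms $x_kb_la_l^{n_l}$ of $x_kf$ plainly lie in this ideal too. As $k$ was arbitrary, \eqref{eq:step} follows.

Starting from Lemma \ref{lem:generic}(a), induction on $|\nn|$ now gives $\m^{s+|\nn|-d+1}\subseteq(\ua^\nn)S$. It remains to apply the map $S\to A$, $T\mapsto c$.
\end{proof}

\section{Divided Powers and Matlis Duality}\label{sec:divided}

We regard the divided power ring $\D=K_{DP}[X_1,\dots,X_m]$ as the space of $K$-linear maps $R\to K$ that vanish on a power of $\M$. Contraction is then given by $(f\circ F)(h)=F(fh)$, and
\[
\deg F\le k\iff\M^{k+1}\circ F=0 .
\]
In particular the degree does not depend on coordinates, and contraction by an element of $\M$ lowers it by at least one. The \emph{inverse system} of an ideal $I$ is $I^\perp=\{F\in\D: I\circ F=0\}$. We write $\langle\,\cdot\,\rangle$ for the $R$-submodule generated by a subset of $\D$.

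\begin{fact}[Matlis duality]\label{fact:matlis}
The maps $I\mapsto I^\perp$ and $W\mapsto\ann_R(W)$ are mutually inverse bijections between the ideals of $R$ and the $R$-submodules of $\D$, finitely generated or not. See \cite[Theorems 3.2.13 and 3.6.17]{BH98} and \cite[Section 2]{ER17}.
\end{fact}

Since $\ann_R(f\circ W)=\ann_R(W):f$, it follows that for ideals $J,J'$ and $f\in R$,
\begin{equation}\label{eq:dualcolon}
J:f=J'\iff f\circ J^\perp=J'^{\perp}.
\end{equation}

We also need the Artinian correspondence of Emsalem \cite{Ems78} and Iarrobino \cite{Iar94}.

\begin{proposition}\label{prop:artin}
Let $J$ be a proper ideal. Then $R/J$ is Artinian if and only if $N=J^\perp$ is finitely generated, and in that case its type is $\dim_KN/\M\circ N$. It is level of type $\tau$ and socle degree $s$ if and only if $N$ is generated by $\tau$ polynomials of degree $s$ with linearly independent leading forms.
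\end{proposition}

\begin{proof}
Both conditions in the first assertion say that a power of $\M$ kills $N$. When they hold, $N$ is the $K$-dual of $R/J$, and the socle degree $s$ is the largest degree in $N$. The subspaces of $N$ orthogonal to the socle and to $(\M^s+J)/J$ are $\M\circ N$ and $N_{<s}=\{F\in N:\deg F<s\}$. This gives the type. It also shows that $R/J$ is level exactly when $\M\circ N=N_{<s}$, that is, when minimal generators of $N$ stay independent modulo $N_{<s}$.
\end{proof}

\section{The Inverse System of a Level $K$-algebra}\label{sec:main}

We first construct generators for the inverse system of a level algebra. We then recall the definition of an admissible module, prove the converse, and deduce the theorem. Throughout, $\nn$ ranges over $\N^d_+$, $i$ over $1,\dots,d$, and $j$ over $1,\dots,\tau$, where $\tau\ge1$.

\begin{proposition}\label{prop:construct}
Let $A=R/I$ be level of dimension $d$ and type $\tau$, let $\uz$ be general for $A$, and let $s=\socdeg A/(\uz)$. In the local case assume $\operatorname{char}K=0$. Then there are $H^j_\nn\in\D$ such that:
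\begin{enumerate}[\rm(a)]
\item $z_i\circ H_\nn^j$ equals $H^j_{\nn-\ee_i}$ if $n_i\ge2$, and $0$ if $n_i=1$;
\item $H_\nn^1,\dots,H_\nn^\tau$ have degree $s_\nn=s+|\nn|-d$ and linearly independent leading forms;
\item $H_\nn^1,\dots,H_\nn^\tau$ generate $N_\nn=(I+(\uz^\nn))^\perp$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:colon} and \eqref{eq:dualcolon} we have $z_i\circ N_{\nn+\ee_i}=N_\nn$. Take generators $G_1^1,\dots,G_1^\tau$ of $N_\one$ as in Proposition \ref{prop:artin}, and choose successively $G^j_{t+1}\in N_{(t+1)\one}$ with $(z_1\cdots z_d)\circ G_{t+1}^j=G_t^j$. The element
\[
H_\nn^j=z^{t\one-\nn}\circ G^j_t\in N_\nn\qquad(t\ge n_1,\dots,n_d)
\]
does not depend on $t$. This gives (a), since $z_i$ kills $N_\nn$ when $n_i=1$.

By Proposition \ref{prop:bound}, all elements of $N_\nn$ have degree at most $s_\nn$. Let $F$ be a non-trivial $K$-linear combination of $H_\nn^1,\dots,H_\nn^\tau$. Then $z^{\nn-\one}\circ F$ is the same combination of the $G_1^j$, so it has degree $s$. Hence $\deg F\ge s_\nn$, which proves (b).

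The elements of $\M\circ N_\nn$ have degree less than $s_\nn$, so the $H_\nn^j$ are independent in $N_\nn/\M\circ N_\nn$. The dimension of this space is the type of $A/(\uz^\nn)$, which is $\tau$. Nakayama's lemma gives (c).
\end{proof}

Now let $\uz$ be any sequence that extends to a minimal generating set $z_1,\dots,z_m$ of $\M$. For $\kk\in\N^m$, let $Z^\kk\in\D$ be the map that takes the coefficient of $z_1^{k_1}\cdots z_m^{k_m}$.

\begin{definition}[Masuti--Tozzo \cite{MT18}]\label{def:adm}
A submodule $W\subseteq\D$ is \emph{$L_d^\tau$-admissible with respect to $\uz$} if it has generators $H_\nn^j$ with the following properties, where $W_\nn=\langle H^1_\nn,\dots,H_\nn^\tau\rangle$:
\begin{enumerate}[(1)]
\item $H_\nn^1,\dots,H_\nn^\tau$ have a common degree $s_\nn$ and linearly independent leading forms;
\item $z_i\circ H_\nn^j$ equals $H^j_{\nn-\ee_i}$ if $n_i\ge2$, and $0$ if $n_i=1$;
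\item if $n_i\ge2$, then $W_\nn\cap V^i_\nn\subseteq W_{\nn-\ee_i}$, where $V_\nn^i=\langle Z^\kk: k_i\le n_i-2,\ |\kk|\le s_\nn\rangle$.
\end{enumerate}
It is \emph{$L_d^\tau$-admissible} if this holds for a sequence $\uz$ that is general for $R/\ann_R(W)$.
\end{definition}

\begin{remark}\label{rem:adm}
(a) The module $V^i_\nn$ consists of the polynomials of degree at most $s_\nn$ that are killed by $z_i^{n_i-1}$. So, given (1), condition (3) says:
\begin{equation}\label{eq:descent}
\text{if } n_i\ge2,\ F\in W_\nn \text{ and } z_i^{n_i-1}\circ F=0,\quad\text{then } F\in W_{\nn-\ee_i}.
\end{equation}

(b) The open set of general sequences depends on the algebra. We have made explicit that this algebra is $R/\ann_R(W)$, which is how the condition is used in \cite{MT18}. By the next proposition the algebra is Cohen--Macaulay of dimension $d$, so the requirement makes sense, and in the graded case it holds automatically.
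\end{remark}

\begin{proposition}\label{prop:converse}
In any characteristic, let $W$ be $L_d^\tau$-admissible with respect to $\uz$, and put $I=\ann_R(W)$ and $A=R/I$. Then $W_\nn=(I+(\uz^\nn))^\perp$, and $A/(\uz^\nn)$ is Artinian level of type $\tau$, for every $\nn$. Moreover $\uz$ is $A$-regular, so $A$ is Cohen--Macaulay of dimension $d$ and type $\tau$.
\end{proposition}

\begin{proof}
By (2), $z_i\circ W_{\nn+\ee_i}=W_\nn$ and $(\uz^\nn)\circ W_\nn=0$. Hence the $W_\nn$ increase with $\nn$, their union is $W$, and $W_\nn\subseteq(I+(\uz^\nn))^\perp$. Conversely, let $F\in(I+(\uz^\nn))^\perp$. Then $F\in I^\perp=W$ by Fact \ref{fact:matlis}, so there is a componentwise minimal $\kk\ge\nn$ in $\N^d_+$ with $F\in W_\kk$. If $k_i>n_i$ for some $i$, then $z_i^{k_i-1}\circ F=0$, and \eqref{eq:descent} contradicts minimality. Thus $F\in W_\nn$. By (1) and Proposition \ref{prop:artin}, $A/(\uz^\nn)$ is Artinian level of type $\tau$.

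Regularity follows as in \cite{ER17} and \cite{MT18}. By \eqref{eq:dualcolon}, the equality $z_i\circ W_{\nn+\ee_i}=W_\nn$ means that \eqref{eq:colon} holds in $A$. Let $f\in A$ satisfy $z_if\in(z_1,\dots,z_{i-1})$. Taking $\nn=(1,\dots,1,t,\dots,t)$, with $i-1$ initial ones, we find $f\in(z_1,\dots,z_{i-1})+\m^t$ for every $t\ge1$. By Krull's intersection theorem, $f\in(z_1,\dots,z_{i-1})$.
\end{proof}

\begin{theorem}[Masuti--Tozzo \cite{MT18}]\label{thm:main}
Let $R=K[\![x_1,\dots,x_m]\!]$ with $\operatorname{char}K=0$, or let $R=K[x_1,\dots,x_m]$ with $K$ any infinite field, and let $0<d\le m$. The maps $I\mapsto I^\perp$ and $W\mapsto\ann_R(W)$ are mutually inverse bijections between:
\begin{enumerate}[\rm(1)]
\item the ideals $I$ such that $R/I$ is a local (respectively graded) level $K$-algebra of dimension $d$ and type $\tau$;
\item the non-zero $L_d^\tau$-admissible submodules $W$ of $\D$ (with homogeneous $H_\nn^j$ in the graded case).
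\end{enumerate}
If $R/I$ is as in {\rm(1)}, then $I^\perp$ is admissible with respect to every sequence general for $R/I$.
\end{theorem}

\begin{proof}
By Fact \ref{fact:matlis} it suffices to see that each map takes its values in the other set. Let $R/I$ be as in (1), let $\uz$ be general for it, and take $H_\nn^j$ as in Proposition \ref{prop:construct}. Every element of $\D$ is killed by some $(\uz^\nn)$, so the $H_\nn^j$ generate $I^\perp\neq0$. They satisfy the first two conditions of Definition \ref{def:adm}, and \eqref{eq:descent} is clear from $W_\nn=(I+(\uz^\nn))^\perp$.

Conversely, let $W$ be admissible with respect to a sequence $\uz$ that is general for $A=R/\ann_R(W)$. By Proposition \ref{prop:converse}, $A$ is Cohen--Macaulay of dimension $d$ and type $\tau$, and $A/(\uz)$ is level. So $A$ is level.
\end{proof}

\section{Examples}\label{sec:examples}

The two examples below are not needed for the proof. The first, whose ring is taken from \cite[Section 2]{MT18}, shows that Proposition \ref{prop:bound} does not extend to arbitrary minimal reductions.

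\begin{example}\label{ex:special}
Let $A=\mathbb Q[\![t^6,t^7,t^{11},t^{15}]\!]$ and $z=t^6$. The semigroup of $A$ consists of $0,6,7$ and all integers $\geq 11$ except $16$. A sum of three of its generators is at least $18$ and is never $22$, so $\m^3\subseteq(z)$. Since $t^{14}\notin(z)$, the socle degree of $A/(z)$ is $2$. But $t^{28}\in\m^4\setminus(z^2)$.
\end{example}

The characteristic entered our proof only through the division by $n_i$ in Proposition \ref{prop:bound}. The second example shows that no other argument can remove the hypothesis.

\begin{example}\label{ex:charp}
Let $K$ be an infinite field of characteristic $p>0$. We construct a local level algebra $A=R/I$ of dimension $1$ and type $2$ such that $I^\perp$ is not $L_1^2$-admissible.

The graded Gorenstein algebra $C=K[\xi_1,\dots,\xi_6]/(\xi_1^p,\dots,\xi_6^p)$ has socle generator $\sigma=(\xi_1\cdots\xi_6)^{p-1}$, of degree $\nu=6(p-1)\ge p+4$. Consider the local rings
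\begin{align*}
A'&=K+C_{\le1}\,t+C_{\le\nu-2}\,t^2+C_{\le\nu-1}\,t^3+t^4C[\![t]\!]\ \subseteq\ C[\![t]\!],\\
A''&=K[\![t,y]\!]/(y^4),
\end{align*}
with maximal ideals $\m'$ and $\m''$. Both map onto $K[\![t]\!]$, by $\xi_k\mapsto0$ and $y\mapsto0$. Let $A=A'\times_{K[\![t]\!]}A''$ be the fibre product. It is local with residue field $K$, and finite and free over $K[\![t]\!]$. So it is Cohen--Macaulay of dimension one and has the form $R/I$.

\vskip 2mm
\noindent\emph{The type of $A$ is $2$.} We have
\[
A'/(t)\cong K\oplus C_1t\oplus(C_2\oplus\cdots\oplus C_{\nu-2})t^2\oplus C_{\nu-1}t^3\oplus C_\nu t^4 .
\]
The pieces of $t$-degrees $k$ and $4-k$ pair perfectly into the last one, so $A'/(t)$ is Gorenstein. The ring $A/(t)$ is the fibre product of $A'/(t)$ and $K[y]/(y^4)$ over $K$, so its socle has dimension $2$.

\vskip 2mm
Let $z=(z',z'')$ generate any reduction of $\m$. Its image in $K[\![t]\!]$ has order one. Hence $A''=K[\![z'',y]\!]/(y^4)$, and $z'=tu$, where $u\in C[\![t]\!]$ has constant term $\lambda+\ell$ with $\lambda\in K^*$ and $\ell\in C_1$. An element of $A$ is divisible by $z^n$ exactly when its components are divisible by $(z')^n$ and $(z'')^n$, because the two quotients then agree in the domain $K[\![t]\!]$. For all $n\ge1$,
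\begin{equation}\label{eq:example}
\sigma t^{n+3}\notin (z')^nA',\qquad (z'')^{n-1}y^3\notin (z'')^nA'',\qquad (\m'')^{n+3}\subseteq (z'')^nA''.
\end{equation}
The first statement holds because the coefficient of $t^3$ in $\sigma t^3u^{-n}$ is $\lambda^{-n}\sigma\notin C_{\le\nu-1}$. The other two are clear.

\vskip 2mm
\noindent\emph{The ring $A/(z)$ is level.} Since $\ell^p=0$, the constant term of $u^{-1}$ lies in $C_{\le p-1}$. As $(\m')^4\subseteq C_{\le4}t^4+t^5C[\![t]\!]$, we get
\[
(z')^{-1}(\m')^4\subseteq C_{\le p+3}\,t^3+t^4C[\![t]\!]\subseteq A'.
\]
With \eqref{eq:example} this gives $\m^4\subseteq(z)$. Write $\sigma=\xi_1\xi_2\mu$ with $\mu\in C_{\nu-2}$. The elements $(\sigma t^4,0)=(\xi_1t,0)(\xi_2t,0)(\mu t^2,0)$ and $(0,y^3)$ lie in $\m^3$, and they are linearly independent modulo $z$ by \eqref{eq:example}. Since the type is $2$, the image of $\m^3$ is the whole socle of $A/(z)$. This applies in particular to general $z$, so $A$ is level.

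\vskip 2mm
\noindent\emph{The ring $A/(z^n)$ is not level for $n=\nu-3$.} The element $(\sigma t^\nu,0)$ is a product of $\nu$ elements $(\xi_kt,0)$ of $\m$, and it is not in $(z^n)$ by \eqref{eq:example}. So $\socdeg A/(z^n)\ge\nu$. On the other hand, $z^{n-1}(0,y^3)$ lies in the socle of $A/(z^n)$ because $\m^4\subseteq(z)$. By \eqref{eq:example}, applied to its second component, it does not lie in $\m^\nu+(z^n)$.

\vskip 2mm
By Proposition \ref{prop:converse}, $I^\perp$ is not admissible with respect to any $z$ that generates a reduction of $\m$, and so not with respect to any general $z$. Hence the local case of Theorem \ref{thm:main} is false over $K$.
\end{example}

\end{document}
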